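\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bJ{{\mathbb J}}
\newcommand\bK{{\mathbb K}}
\newcommand\bL{{\mathbb L}}
\newcommand\bM{{\mathbb M}}
\newcommand\bR{{\mathbb R}}
\newcommand\bU{{\mathbb U}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fM{{\mathfrak M}}
\newcommand\fn{{\mathfrak n}}
\DeclareMathOperator{\spn}{span}

\title{Short proofs of factorization and finiteness theorems for
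representations on topological vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We simplify the proofs of Chirvasitu's four main theorems on locally compact
  groups and their representations on topological vector spaces. We (a) derive
  factorization through Lie quotients from the Gleason--Yamabe theorem alone;
  (b) obtain both characterizations of groups with maximally almost periodic
  identity component from one cycle of three implications, repairing an
  induction step along the way; and (c) show by a single Baire category
  argument that a locally finite representation of a compact group on a product
  of Fr\'echet spaces has finitely many isotypic components. The last argument
  works in every Baire topological vector space, without completeness or local
  convexity.
\end{abstract}

\section*{Introduction}

Norm continuity is a severe restriction on a representation of a locally
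compact group, as the work of Kadison--Singer \cite{ks}, Kallman \cite{kal} and
Shtern \cite{sh} shows. Chirvasitu \cite{ch} carries several of the resulting
structure theorems beyond Hilbert and Banach spaces. That paper has four main
results, lettered A to D, and this note proves each of them in full, under the
same letter. All numbered references to \cite{ch}, and all comments on its
proofs, concern the arXiv version.

The first result extends \cite[Theorem 1]{sh}, where the target is the general
linear group of a Banach space.

\begin{theoremN}\label{A}
  Let $\varphi:\bG\to\bU$ be a continuous morphism of topological groups, with
  $\bG$ locally compact. If every compact subgroup of $\bU$ is a
  finite-dimensional Lie group, then so is $\bG/\ker\varphi$. All locally
  exponential Lie groups $\bU$ satisfy this hypothesis.
\end{theoremN}

The proof in \cite{ch} combines the Gleason--Yamabe theorem with Iwasawa's
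theorem on extensions of Lie groups and with \cite[Theorem IV.3.16]{neeb} on
subgroups of locally exponential groups. Ours is about as long, but uses only
the first of the three.

The next two results detect the locally compact groups whose identity component
$\bG_0$ has the form
\begin{equation}\label{eq:form}
  \bR^d\times\bL,\qquad d\in\bZ_{\ge 0},\quad \bL\text{ compact and connected}.
\end{equation}
A family of maps on $\bG$ is {\it separating} if for each $g\ne1$ some member
has $\varphi(g)\ne\varphi(1)$. Call a continuous map $\varphi$ from $\bG$ to a
Hausdorff space {\it almost invariant} if for each neighborhood $U$ of
$\varphi(1)$ there is a neighborhood $V$ of $1$ with
\begin{equation*}
  \varphi(sVs^{-1})\subseteq U\quad\text{for all }s\in\bG_0.
\end{equation*}
This is the upper hemicontinuity condition of \cite{ch}.

\begin{theoremN}\label{B}
  A locally compact group $\bG$ has a separating family of almost invariant
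  maps exactly when $\bG_0$ has the form \eqref{eq:form}.
\end{theoremN}

A {\it covering bornology} on a set is a cover closed under subsets and finite
unions. Call a representation $\varphi:\bG\to GL(E)$ on a topological vector
space {\it admissible} if, for some covering bornology $\fM$ on $E$,
\begin{itemize}
\item $\varphi$ is continuous for uniform convergence on the members of $\fM$;
\item $\varphi(\bG_0)$ is equicontinuous;
\item $\varphi(\bG_0)M\in\fM$ whenever $M\in\fM$.
\end{itemize}
The {\it von Neumann kernel} $\fn(\bG_0)$ is the joint kernel of the
finite-dimensional unitary representations of $\bG_0$.

\begin{theoremN}\label{C}
  For a locally compact group $\bG$:
  \begin{enumerate}[(1)]
  \item the admissible representations are separating exactly when $\bG_0$ has
    the form \eqref{eq:form};
  \item their joint kernel is always $\fn(\bG_0)$.
  \end{enumerate}
\end{theoremN}

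We prove Theorems \ref{B} and \ref{C} together. In one direction we keep the
connectedness argument of \cite[Lemma 1]{ks}, as \cite{ch} does. In the other,
a single induced representation replaces the cofiltered limits, spaces of
conjugacy classes and iterated inductions of \cite{ch}. It is induced into a
{\it product} of finite-dimensional spaces. The Hilbert-space induction used in
\cite{ch} can destroy norm continuity (Example \ref{ex:hilb}), so this change
also closes a gap.

The largest saving is in the last result, which generalizes
\cite[Exercise E4.8]{hm}. A representation is {\it locally finite} if each
orbit spans a finite-dimensional space.

\begin{theoremN}\label{D}
  Let $E$ be a product of Fr\'echet spaces or, more generally, a Baire
  topological vector space. Every locally finite representation of a compact
  group on $E$ is the topological direct sum of finitely many isotypic
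  components.
\end{theoremN}

For products, \cite{ch} first treats Fr\'echet spaces, using automatic joint
continuity and spectral projections. It then studies equivariant cofiltered
limits, reduces to separable groups, and modifies an arbitrary limit to make it
equivariant. We need none of these steps. Baire's theorem bounds the dimensions
of the orbit spans, and any such bound also bounds the number of isotypic
components. The category argument is the one Kaplansky used to show that
locally algebraic operators on Banach spaces are algebraic
\cite[Theorem 15]{kap}. The intermediate statement on limits,
\cite[Theorem 2.15]{ch}, is bypassed, and we do not reprove it in general; see
Proposition \ref{pr:lim} and Remark \ref{re:lim}.

\section{Lie quotients and identity components}

Topological groups and topological vector spaces (TVSs, real or complex) are
Hausdorff. A {\it representation} is an action by continuous linear operators
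with continuous orbit maps. Lie groups may have any number of components, and
are finite-dimensional unless described as locally exponential.

Beyond textbook facts such as the Peter--Weyl theorem, this section uses two
classical results. Both are also used in \cite{ch}.
\begin{description}
\item[(GY)] {\it Each identity neighborhood of a locally compact group contains
    a compact subgroup $\bK$, normal in an open subgroup $\bH$, with $\bH/\bK$
    a connected Lie group.} This is the Gleason--Yamabe theorem
  (\cite[\S 4.6]{mz}, \cite[Theorem 1.1.13]{tao}). Connectedness is arranged by
  shrinking $\bH$ to the preimage of $(\bH/\bK)_0$.
\item[(SIN)] {\it A connected locally compact group with a basis of
    conjugation-invariant identity neighborhoods has the form \eqref{eq:form}}
  (\cite{iw}, \cite[16.4.6]{dix}).
\end{description}

\begin{lemma}\label{le:small}
  Let $\varphi:\bG\to\bU$ be a continuous morphism with $\bG$ locally compact.
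  If $\varphi$ annihilates all compact subgroups contained in some identity
  neighborhood $W$, then $\bG/\ker\varphi$ is Lie.
\end{lemma}
\begin{proof}
  Take $\bK\subseteq W$ and $\bH$ as in (GY). Since $\bK\le\ker\varphi$, the
  image of $\bH$ in $\bG/\ker\varphi$ is a Hausdorff quotient of $\bH/\bK$. It
  is therefore an open Lie subgroup.
\end{proof}

This criterion underlies the alternative argument given in \cite{ch} when the
Lie algebra of $\bU$ has a continuous norm. It turns out to cover all cases,
once the familiar doubling argument against small subgroups is applied to
{\it compact} subgroups only.

\begin{proof}[Proof of Theorem \ref{A}]
  Suppose the compact subgroups of $\bU$ are Lie, and take any
  $q:\bH\to\bH/\bK$ provided by (GY). The Lie groups $\bH/\bK$ and
  $\varphi(\bK)$ have no small subgroups, so there are identity neighborhoods
  $V_1\subseteq\bH/\bK$ and $V_2\subseteq\bU$ such that neither $V_1$ nor
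  $V_2\cap\varphi(\bK)$ contains a non-trivial subgroup. A subgroup contained
  in
  \begin{equation*}
    W:=q^{-1}(V_1)\cap\varphi^{-1}(V_2)
  \end{equation*}
  lies in $\bK$ by the choice of $V_1$, and then in $\ker\varphi$ by the choice
  of $V_2$. Lemma \ref{le:small} applies.

  Now let $\bU$ be locally exponential. By definition, $\exp$ maps an open
  $0$-neighborhood $\Omega$ in the Lie algebra homeomorphically onto an open
  identity neighborhood; write $\log$ for the inverse. Let $C$ be a compact
  subgroup contained in $V:=\exp(\Omega\cap\frac12\Omega)$. For $x\in\log C$ we
  have $2x\in\Omega$ and $\exp(2x)=\exp(x)^2\in C$, so $2x\in\log C$. The set
  $\log C$ is thus closed under doubling. It is also compact, hence bounded, so
  it equals $\{0\}$ and $C$ is trivial. Lemma \ref{le:small} therefore applies
  to every $\varphi$, with $W=\varphi^{-1}(V)$. In particular it applies to the
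  inclusion of any compact subgroup of $\bU$, which is consequently Lie.
\end{proof}

We turn to identity components. By the Peter--Weyl theorem and the existence of
characters of $\bR^d$, the finite-dimensional unitary representations of
$\bR^d\times\bL$ are separating for every compact $\bL$. The next lemma
transfers this property to open subgroups of $\bG$. The Lie quotients in its
proof are those appearing in \cite[Theorem 1.4(c)]{ch}.

\begin{lemma}\label{le:pair}
  Let $\bG$ be locally compact, with $\bG_0$ of the form \eqref{eq:form}, and
  let $1\ne g\in\bG$. There are an open subgroup $\bH$ and a non-zero
  finite-dimensional unitary representation $\pi$ of $\bH$ such that either
  $g\notin\bH$ or $\pi(g)\ne1$.
\end{lemma}
\begin{proof}
  Apply (GY) to the neighborhood $\bG\setminus\{g\}$. If $g\notin\bH$, take
  $\pi$ trivial. Otherwise $g$ has non-trivial image in $\bH/\bK$, and it is
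  enough to show that this group has the form \eqref{eq:form}.

  The group $\bH/\bG_0\bK$ is connected, as a quotient of $\bH/\bK$. It is also
  totally disconnected, as a Hausdorff quotient of the totally disconnected
  locally compact group $\bH/\bG_0$. Hence $\bG_0\to\bH/\bK$ is onto, and it is
  a closed map because $\bK$ is compact. Its kernel is compact, so it projects
  trivially to $\bR^d$ and lies in $\bL$. Thus
  $\bH/\bK\cong\bR^d\times\bigl(\bL/(\bL\cap\bK)\bigr)$.
\end{proof}

The following statement comprises Theorem \ref{B} and Theorem \ref{C}(1).

\begin{theorem}\label{th:cycle}
  These three properties of a locally compact group $\bG$ are equivalent.
  \begin{enumerate}[(a)]
  \item $\bG_0$ has the form \eqref{eq:form}.
  \item $\bG$ has a separating family of admissible representations.
  \item $\bG$ has a separating family of almost invariant maps.
  \end{enumerate}
\end{theorem}
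\begin{proof}
  {\bf (a) $\Rightarrow$ (b):} Given $g\ne1$, take $\bH$ and
  $\pi:\bH\to U(F)$ from Lemma \ref{le:pair}, and set
  \begin{equation*}
    E:=\{f:\bG\to F\mid f(xh)=\pi(h)^{-1}f(x)\text{ for }x\in\bG,\ h\in\bH\},
    \qquad (\varphi(y)f)(x):=f(y^{-1}x).
  \end{equation*}
  Topologize $E\cong F^{\bG/\bH}$ by the seminorms $p_x(f):=\|f(x)\|$, which
  $\bG$ permutes, and let $\fM$ consist of the bounded sets. By the definition
  of $E$,
  \begin{equation}\label{eq:ind}
    (\varphi(y)f)(x)=\pi(x^{-1}yx)f(x)\qquad\text{for }y\in x\bH x^{-1}.
  \end{equation}
  Each subgroup $x\bH x^{-1}$ is open, so it contains $\bG_0$. By
  \eqref{eq:ind}, $\varphi(\bG_0)$ preserves every $p_x$, which gives the last
  two admissibility conditions. For the first, fix $x,z\in\bG$. For
  $y\in x\bH x^{-1}$, \eqref{eq:ind} yields
  \begin{equation*}
    p_x\bigl(\varphi(yz)f-\varphi(z)f\bigr)
    \le\|\pi(x^{-1}yx)-1\|\;p_{z^{-1}x}(f),
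  \end{equation*}
  and this tends to $0$ as $y\to1$, uniformly for $f$ in a bounded set.

  Finally, $\varphi(g)\ne1$. If $g\notin\bH$, it moves any non-zero function
  supported on $\bH$. If $g\in\bH$, use \eqref{eq:ind} with $x=1$ and $y=g$.

  \medskip\noindent
  {\bf (b) $\Rightarrow$ (c):} As in \cite{ch}, we check that an admissible
  $\varphi$ is itself almost invariant. Uniform convergence on $\fM$ makes
  $GL(E)$ Hausdorff, because $\fM$ covers $E$. The sets
  $\{T\mid (T-1)M\subseteq U\}$, for $M\in\fM$ and $0$-neighborhoods $U$, form
  a neighborhood basis at the identity. Given $M$ and $U$, choose a
  $0$-neighborhood $U'$ with $\varphi(\bG_0)U'\subseteq U$. Since
  $\varphi(\bG_0)M\in\fM$, all $g$ near $1$ satisfy
  $(\varphi(g)-1)\varphi(\bG_0)M\subseteq U'$, and then
  \begin{equation*}
    (\varphi(sgs^{-1})-1)M=\varphi(s)(\varphi(g)-1)\varphi(s^{-1})M\subseteq U
    \quad\text{for all }s\in\bG_0.
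  \end{equation*}

  \medskip\noindent
  {\bf (c) $\Rightarrow$ (a):} Assemble the family into one map $\Phi$ to the
  product of the target spaces. It is almost invariant, since a basic open set
  constrains only finitely many coordinates. Let $C\subseteq\bG$ be a compact
  identity neighborhood. The set $\Phi(\partial C)$ is compact, hence closed,
  and it misses $\Phi(1)$ because the family is separating. So there is an open
  $V$ with $1\in V\subseteq C$ whose $\bG_0$-conjugates all avoid $\partial C$.
  The $\bG_0$-conjugacy class of a point of $V$ is connected, and must
  therefore stay inside $C$. Thus $\bigcup_{s\in\bG_0}sVs^{-1}$ is a
  $\bG_0$-invariant identity neighborhood contained in $C$. Intersect these
  neighborhoods with $\bG_0$ and apply (SIN).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
  Let $\bJ$ be the joint kernel and put $\bM:=\fn(\bG_0)$. The latter is closed
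  and characteristic in $\bG_0$, hence normal in $\bG$.

  Finite-dimensional unitary representations are admissible, so
  $(\bG/\bM)_0=\bG_0/\bM$ has the form \eqref{eq:form} by Theorem
  \ref{th:cycle}. By the same theorem, $\bG/\bM$ has a separating family of
  admissible representations. Their pullbacks to $\bG$ are admissible, so
  $\bJ\le\bM$.

  Conversely, the admissible representations of $\bG$ give a separating family
  of admissible representations of the connected group $\bG_0/\bJ$. That group
  then has the form \eqref{eq:form}, so its finite-dimensional unitary
  representations are separating. Hence $\bM\le\bJ$.
\end{proof}

\begin{remarks}
  The other equivalent conditions listed in \cite[Theorem 1.4]{ch} can be read
  off these proofs.
  \begin{enumerate}[(1),wide=0pt]
  \item Taking closures in (c) $\Rightarrow$ (a) gives a basis of compact
    $\bG_0$-invariant identity neighborhoods in $\bG$. Conversely, such a basis
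    gives (a) by (SIN).
  \item The maps in (c) can be taken real-valued and constant on
    $\bG_0$-conjugacy classes. With $(\bH,\pi)$ as in Lemma \ref{le:pair}, use
    $\|\pi(\cdot)-1\|$ on $\bH$ and the constant $1$ elsewhere. This also
    proves (a) $\Rightarrow$ (c) without inducing.
  \item $\bG$ has an open subgroup that is the cofiltered limit of its Lie
    quotients by compact normal subgroups \cite[Lemma 2.3.1 and \S 4.6]{mz}.
    Under (a), the proof of Lemma \ref{le:pair} shows that each of these
    quotients has an open subgroup $\bR^d\times(\text{compact})$. Conversely,
    if an open subgroup of $\bG$ is a limit of groups with such open subgroups,
    taking preimages gives the conclusion of Lemma \ref{le:pair}, and hence (b).
  \end{enumerate}
\end{remarks}

The product $F^{\bG/\bH}$ cannot be replaced by a Hilbert direct sum with norm
continuity.

\begin{example}\label{ex:hilb}
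  Let $\bG=\bR\rtimes\bZ$, with the generator of $\bZ$ acting by doubling, so
  that $\bG_0=\bR$. Let $\varphi$ be a norm-continuous Banach-space
  representation with $c:=\sup_{g\in\bG}\|\varphi(g)\|<\infty$. Each $t\in\bR$
  is conjugate to $2^{-n}t$, so
  \begin{equation*}
    \|\varphi(t)-1\|\le c^2\,\|\varphi(2^{-n}t)-1\|\longrightarrow0.
  \end{equation*}
  Thus $\varphi$ annihilates $\bG_0$. The unitary and bounded Banach-space
  clauses of \cite[Theorem 1.9 and Corollary 1.13]{ch}, through which Theorem
  \ref{C} is derived there, therefore fail for this group. Theorem \ref{C}
  itself bounds only $\varphi(\bG_0)$, and holds as shown above.
\end{example}

\section{From local to global finiteness}

This section is independent of the previous one. For a linear action of a group
$\bG$ on a vector space $E$, set
\begin{equation*}
  \delta(v):=\dim\spn\bG v.
\end{equation*}
Clearly $\delta(v+w)\le\delta(v)+\delta(w)$, and $\delta(\lambda v)=\delta(v)$
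for scalars $\lambda\ne0$. Moreover, if $V_1,\dots,V_m$ are pairwise
non-isomorphic irreducible invariant subspaces, then
\begin{equation}\label{eq:count}
  \delta(v_1+\dots+v_m)\ge m\qquad\text{whenever }0\ne v_j\in V_j.
\end{equation}
Indeed, the sum of the $V_j$ is direct, and the submodule generated by
$v_1+\dots+v_m$ projects onto each of them. If finite-dimensional, it thus has
at least $m$ composition factors.

\begin{theorem}\label{th:baire}
  Let a group act by continuous linear operators on a Baire TVS $E$. If
  $\delta$ is finite everywhere, then it is bounded.
\end{theorem}
\begin{proof}
  The linearly dependent tuples form a closed subset of $E^{n+1}$. Indeed, with
  $S$ the compact unit sphere of scalar $(n+1)$-tuples, they are the projection
  along $S$ of the closed set
  \begin{equation*}
    \Bigl\{(\lambda,w)\in S\times E^{n+1}\ \Big|\ \sum_j\lambda_jw_j=0\Bigr\}.
  \end{equation*}
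  Now $\delta(v)\le n$ means that $(g_0v,\dots,g_nv)$ is dependent for all
  group elements $g_0,\dots,g_n$. Hence the sets $\{\delta\le n\}$ are closed.
  They cover $E$, so one of them contains $v_0+U$ for some vector $v_0$ and
  $0$-neighborhood $U$. For $u\in U$,
  \begin{equation*}
    \delta(u)\le\delta(v_0+u)+\delta(-v_0)\le2n.
  \end{equation*}
  Since $U$ is absorbing and $\delta$ is scale-invariant, $\delta\le2n$ on $E$.
\end{proof}

The remaining ingredient is classical (see \cite{ox}). We include its proof.

\begin{lemma}\label{le:prod}
  Any product $X=\prod_iX_i$ of complete metric spaces is a Baire space.
\end{lemma}
\begin{proof}
  By a {\it box} we mean a non-empty product of open sets, all but finitely
  many equal to the whole factor. Let $O_1,O_2,\dots$ be dense open sets and
  $B_0$ a box. Recursively choose boxes $B_n=\prod_iB_{n,i}$ with
  $\overline{B_n}\subseteq B_{n-1}\cap O_n$, and with
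  $\operatorname{diam}B_{n,i}\le1/n$ for the finitely many $i$ such that
  $B_{n-1,i}\ne X_i$. For each $i$, the nested closed sets $\overline{B_{n,i}}$
  either all equal $X_i$ or have diameters tending to $0$. In both cases they
  share a point $x_i$, and $(x_i)_i\in B_0\cap\bigcap_nO_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
  Products of Fr\'echet spaces are Baire by Lemma \ref{le:prod}. Each orbit
  span is a continuous finite-dimensional representation of a compact group,
  hence a sum of irreducibles. So $E$ is algebraically the direct sum of its
  isotypic components. By Theorem \ref{th:baire} and \eqref{eq:count}, only
  finitely many irreducibles $V_1,\dots,V_m$ occur up to isomorphism.

  By Wedderburn's theorem, for each $j$ some finite linear combination of group
  elements acts as $1$ on $V_j$ and as $0$ on the other $V_k$. On $E$ this
  combination is a continuous operator, equal to the projection onto the $j$-th
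  isotypic component. The direct sum is therefore topological.
\end{proof}

This completes the proofs of the four theorems. The same method handles
cofiltered limits of Fr\'echet quotients, the wider class addressed by
\cite[Proposition 2.9 and Theorem 2.15]{ch}.

\begin{proposition}\label{pr:lim}
  Let a complete locally convex space $E$ be a cofiltered limit of Baire
  locally convex spaces $E_i$, with every $E\to E_i$ onto. Then each jointly
  continuous, locally finite representation of a compact group $\bG$ on $E$ has
  finitely many isotypic components.
\end{proposition}
\begin{proof}
  Joint continuity and compactness make the action equicontinuous, so the
  $\bG$-invariant continuous seminorms $p$ define the topology. Each such $p$
  is dominated by a continuous seminorm pulled back from some $E_i$. Hence the
  normed $\bG$-space $N_p:=E/\ker p$ is the image of a continuous linear map
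  $T:E_i\to N_p$. The function $\delta\circ T$ is finite, subadditive and
  scale-invariant, with closed sublevel sets. It is bounded by the argument of
  Theorem \ref{th:baire}, so $\delta$ is bounded on $N_p$.

  Suppose $V_1,V_2,\dots\le E$ are pairwise non-isomorphic irreducibles, and
  pick $0\ne v_n\in V_n$. Each $V_n$ either embeds in $N_p$ or maps to $0$, so
  by \eqref{eq:count} each $p$ vanishes on all but finitely many $v_n$. The
  series $\sum_nv_n$ therefore converges to some $v\in E$. Given $m$, choose
  $p$ non-zero on $v_1,\dots,v_m$. Applying \eqref{eq:count} to the image of
  $v$ in $N_p$ gives $\delta(v)\ge m$. As $m$ is arbitrary, this contradicts
  local finiteness.
\end{proof}

\begin{remark}\label{re:lim}
  In \cite[Theorem 2.15]{ch} the $E_i=E/H_i$ are complete, and the Baire
  hypothesis is replaced by the assumption that each $E_i^{\aleph_0}$ satisfies
  the conclusion of Proposition \ref{pr:lim}. We make no claim about that
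  version. Its proof describes the image of $E$ in $\prod_gE/gH_i$ as a graph
  over $E/H_i$. This forces $\bigcap_ggH_i=H_i$, so that step appears to need a
  further argument when $H_i$ is not invariant. Theorem \ref{D}, as proved
  here, does not depend on it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ch} A.~Chirvasitu, Factorization and boundedness for representations
  of locally compact groups on topological vector spaces, {\it J. Lie Theory}
  34 (2024), 805--828; arXiv:2312.12975.

\bibitem{dix} J.~Dixmier, {\it $C^*$-algebras}, North-Holland, 1977.

\bibitem{hm} K.~H. Hofmann and S.~A. Morris, {\it The structure of compact
    groups}, 4th ed., De Gruyter, 2020.

\bibitem{iw} K.~Iwasawa, Topological groups with invariant compact
  neighborhoods of the identity, {\it Ann. of Math.} 54 (1951), 345--348.

\bibitem{ks} R.~V. Kadison and I.~M. Singer, Some remarks on representations of
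  connected groups, {\it Proc. Nat. Acad. Sci. U.S.A.} 38 (1952), 419--423.

\bibitem{kal} R.~R. Kallman, A characterization of uniformly continuous unitary
  representations of connected locally compact groups, {\it Michigan Math. J.}
  16 (1969), 257--263.

\bibitem{kap} I.~Kaplansky, {\it Infinite abelian groups}, University of
  Michigan Press, 1954.

\bibitem{mz} D.~Montgomery and L.~Zippin, {\it Topological transformation
    groups}, Interscience, 1955.

\bibitem{neeb} K.-H. Neeb, Towards a Lie theory of locally convex groups,
  {\it Jpn. J. Math.} 1 (2006), 291--468.

\bibitem{ox} J.~C. Oxtoby, Cartesian products of Baire spaces,
  {\it Fund. Math.} 49 (1961), 157--166.

\bibitem{sh} A.~I. Shtern, Norm continuous representations of locally compact
  groups, {\it Russ. J. Math. Phys.} 15 (2008), 552--553.

\bibitem{tao} T.~Tao, {\it Hilbert's fifth problem and related topics},
  American Mathematical Society, 2014.

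\end{thebibliography}

\end{document}
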